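\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Altruistic Poisson matchings]{Altruistic matchings of Poisson processes exist in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A matching is altruistic if no finite set of its edges can be rematched so that the longest of them becomes shorter. We prove that Poisson processes on $\R^d$ admit altruistic perfect matchings for every $d\ge2$, with one or two colours, which answers a question of Holroyd, Janson and W\"astlund. Except for two colours in the plane, our matchings are isometry invariant and their edge length has the best possible tail, including the constant in the exponent.

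The matchings are limits of optimizers in bounded domains. In the plane we show that such optimizers are described on large scales by infinity harmonic functions, and we select the boundary condition by a fixed point argument.
\end{abstract}
\maketitle

\section{Introduction}
This note solves the existence problem for altruistic matchings of Poisson points, which was left open in \cite{HJW}. These matchings are the infinite volume version of minimax matching, where one minimizes the longest edge instead of a sum over all edges.
\medskip

Let $\eta$ and $\xi$ be independent Poisson processes of intensity one on $\R^d$, whose points are called red and blue. A \emph{two-colour matching} is a bijection between the red and the blue points, and a \emph{one-colour matching} is a partition of the red points into pairs. Thus all matchings are perfect. We write $M(x)$ for the partner of $x$. For $\gamma\in(0,\infty)$, a matching is \emph{$\gamma$-minimal} if each finite set of its edges minimizes
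\begin{align*}
 \sum_i|x_i-y_i|^\gamma
\end{align*}
among all matchings of the same endpoints. It is \emph{altruistic}, or $\infty$-minimal, if each finite set of its edges minimizes the greatest length, then the second greatest, and so on. A random matching is \emph{invariant} if its joint law with the points is translation invariant. In that case the typical edge length $X$ is defined by
\begin{align}\label{eq:X}
 \P(X>r):=\omega_d^{-1}\,\E\big[\#\{x\in\eta\cap B_1:|x-M(x)|>r\}\big],
\end{align}
where $\omega_d$ is the volume of the unit ball $B_1$. For finite exponents, Holroyd, Janson and W\"astlund proved the following.

\begin{theorem}[{\cite[Thm.~7]{HJW}}]\label{T:HJW}
Let $\gamma\in(0,\infty)$. An invariant $\gamma$-minimal matching exists
\begin{itemize}
 \item for one colour if $d\ge2$,
 \item for two colours if $d\ge3$, or if $d=2$ and $\gamma<1$.
\end{itemize}
\end{theorem}

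For $\gamma=\infty$ they classify all minimal matchings on the line. For $d\ge2$ they leave open whether there is any altruistic matching at all, invariant or not, and they single out the planar two-colour case as particularly interesting. The difficulty is that an altruistic matching will lengthen any number of edges in order to shorten a single longer one. Hence it minimizes no average, and in infinite volume there is no longest edge from which the optimization could start. We prove existence in all cases.

\begin{theorem}\label{T:1}
Let $d\ge3$ for two colours, or $d\ge2$ for one colour. There is an altruistic matching which is invariant under all isometries of $\R^d$ and satisfies
\begin{align}\label{eq:tail}
 \lim_{r\to\infty}r^{-d}\log\P(X>r)=-\omega_d.
\end{align}
\end{theorem}

Every invariant matching has $\P(X>r)\ge e^{-\omega_dr^d}$, since this is the probability that no possible partner lies within distance $r$. So the constant in \eqref{eq:tail} cannot be improved by any matching rule.
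\medskip

Two colours in the plane behave differently. Here the average edge length in a box diverges with the size of the box \cite{AKT}, and for $1<\gamma<\infty$ there is no invariant $\gamma$-minimal matching \cite{HMOa,HMOb}. We give up invariance and keep the edges short near the origin.

\begin{theorem}\label{T:2}
Let $d=2$ and $\eps>0$. Almost surely there are an altruistic two-colour matching $M$ and a constant $C<\infty$ such that $|x-M(x)|\le C(1+|x|)^\eps$ for all points $x$.
\end{theorem}

Together with the results on the line \cite[Thms.~2 and 5]{HJW} this gives:

\begin{corollary}
For every $d\ge1$, and for one as well as two colours, an altruistic matching exists almost surely.
\end{corollary}

Our starting point is the way in which Huesmann and Wachtel \cite{HW} pass between transport in a box and transport on the whole space. They relax the mass constraint at the boundary, obtain competitors by cutting down a coupling from a larger domain, and average local optimizers over translations. A bound on the cost per volume then shows that no mass is lost in the limit. For $\gamma=\infty$ there is no such cost. Its role is taken by Lemma \ref{L:cut}, which says that an edge of length $r$ crosses a gap of width $r$ through which the matching carries as much mass as edges shorter than $r$ possibly could. For $d\ge3$ such gaps are rare by a Peierls argument. For $d=2$ they force the stream function of the displacement to be nearly infinity harmonic. The regularity of these functions then lets us steer the matching at the origin from the boundary.

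\begin{remark}
The proof of Theorem \ref{T:2} is deterministic. It applies to any two point sets with distinct red--blue distances which satisfy the conclusion of Lemma \ref{L:cells}.
\end{remark}

We do not decide whether a planar two-colour altruistic matching can be invariant. We also do not know whether the matchings of Theorem \ref{T:1} can be chosen as functions of the points alone.

\subsection{Related literature}
Locally minimal Poisson matchings were first studied in \cite{Hol} for $\gamma=1$. Limits of stationarised finite optimizers appear, before \cite{HW}, in \cite{HS,HJW}. Matchings which allow edges both within and between the colours are treated in \cite{AG}. Invariant two-colour matchings with $\P(X>r)\le Ce^{-cr^d}$ for some $c>0$ were constructed for $d\ge3$ in \cite{HPPS}, using \cite{Tal}, and as factors in \cite{Tim}. The order of the longest edge in the finite minimax problem is due to \cite{LS} for $d=2$ and to \cite{SY} for $d\ge3$; see \cite{COPW} for a recent geometric linearization of that problem. Bounds on the longest edge grow with the box and so do not provide an infinite volume limit.

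Condition \eqref{eq:mon} below is the infinite cyclical monotonicity of \cite{CDJ}. The multiscale estimate in Lemma \ref{L:peierls} is a variant of the coarse graining for the random field Ising model in \cite{Cha,FFS}, and is related to \cite{Tal}. Section \ref{S:4} follows the philosophy of the harmonic approximation for quadratic transport \cite{GHO}, with the regularity theory of \cite{Sav,ES} in place of that of the Laplacian. The selection of the boundary condition is a form of Wa\.zewski's shooting method.

\section{Preliminaries}
This section collects the deterministic facts about finite problems and then describes the passage to the whole space. Point sets are identified with their counting measures. Balls $B_r(z)$ are open, $B_r=B_r(0)$, and $|A|$ is the volume of $A$. A red--blue pair $e=(x_e,y_e)$ has length $|e|=|x_e-y_e|$. We always work on the almost sure event that all distances between points are distinct. Constants $c,C>0$ depend only on $d$ unless indicated otherwise.

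\subsection{Local problems and their cuts}
A set $\Gamma$ of red--blue pairs is \emph{monotone} if for all distinct $(x_1,y_1),\dots,(x_k,y_k)\in\Gamma$,
\begin{align}\label{eq:mon}
 \max_i|x_i-y_i|\le\max_i|x_i-y_{i+1}|,\qquad y_{k+1}:=y_1.
\end{align}
For a one-colour matching we require \eqref{eq:mon} for distinct edges with arbitrary orientations. A matching is altruistic if and only if it is monotone. Necessity is clear. Conversely, compare finitely many edges of a monotone $M$ with another matching of their endpoints. The longest edge of the symmetric difference lies on an alternating cycle, so by \eqref{eq:mon} it does not belong to $M$.

Near a boundary we will use only part of the mass of a point. We therefore need couplings of weighted point sets, which we call monotone if their support is.

\begin{lemma}\label{L:opt}
Let $a,b\ge0$ be weights with equal total mass on fixed finite sets of red and blue points. There is exactly one monotone coupling $\q$ of $a$ and $b$. It minimizes the greatest length in the support and depends continuously on $(a,b)$.
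\end{lemma}
{\sc Proof.}
Rank the $m$ red--blue pairs by increasing length and let $\q$ minimize $\sum_e\q(e)(m+1)^{\mathrm{rank}(e)}$. If \eqref{eq:mon} failed, moving a little mass from each $(x_i,y_i)$ to $(x_i,y_{i+1})$ would lower this cost, because $k\le m$. So $\q$ is monotone.

Now let $\q$ be any monotone coupling, $\q'$ a different coupling, and $e$ the longest pair on which they differ. As $\q-\q'$ has zero marginals, $e$ lies on a cycle which alternates between pairs with $\q>\q'$ and pairs with $\q<\q'$. Then \eqref{eq:mon} forces $\q(e)<\q'(e)$. This gives uniqueness and minimality. Continuity follows from uniqueness, since a limit of monotone couplings is monotone.
\qed
\medskip

\begin{lemma}\label{L:cut}
Let $\Gamma$ be a monotone set of red--blue pairs and $e_0\in\Gamma$. Then $\Gamma=\Gamma^+\cup\Gamma^-$, where $\Gamma^+\cap\Gamma^-=\{e_0\}$ and
\begin{align}\label{eq:cut}
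 |x_e-y_f|\ge\max\{|e|,|f|,|e_0|\}\qquad\text{for all }e\in\Gamma^+,\ f\in\Gamma^-.
\end{align}
\end{lemma}
{\sc Proof.}
Draw an arrow from $e$ to $f$ if the inequality in \eqref{eq:cut} fails. There is no directed cycle through $e_0$, since a shortest one would violate \eqref{eq:mon}. Let $\Gamma^+$ consist of $e_0$ and all pairs which can be reached from it, and let $\Gamma^-$ consist of $e_0$ and the remaining pairs.
\qed

\subsection{Global matchings from local ones}
For even $n$, place $n^d$ independent uniform points of each colour in use in $\Lambda_n:=[-\frac n2,\frac n2]^d$. Let $M_n$ be the matching whose decreasing list of lengths is lexicographically smallest. It is monotone, since a violation of \eqref{eq:mon} would allow us to lower this list. Let $E_n(z,r)$ be the event that $M_n$ has an edge of length at least $r$ with an endpoint in $B_1(z)$. With $U_n$ uniform in $\Lambda_n$ and independent of the points, set
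\begin{align*}
 \alpha(r):=\limsup_{n\to\infty}\P\big(E_n(U_n,r)\big).
\end{align*}

\begin{lemma}\label{L:stat}
If $\alpha(r)\to0$ as $r\to\infty$, there is an isometry invariant altruistic Poisson matching $M$ such that
\begin{align}\label{eq:alpha}
 \P\big(|x-M(x)|>r\text{ for some point }x\in B_1\big)\le\alpha(r).
\end{align}
\end{lemma}
{\sc Proof.}
Translate the points and $M_n$ by $-U_n$, and view the matching as a counting measure on $\R^d\times\R^d$, with both orientations for one colour. Its marginals have intensity at most one, so the laws are tight in the vague topology. Pass to a subsequence which converges in law, and realize the convergence almost surely. The limit is translation invariant, because the laws of $U_n$ and $U_n+z$ merge in total variation. Its points are Poisson processes as in the introduction.

Each limit point is the limit of exactly one approximating point. Hence the limit $M$ is a partial matching, and it inherits \eqref{eq:mon}. If a point of $B_1$ is unmatched or has an edge longer than $r$, then $E_n(U_n,r)$ occurs for all large $n$. By Fatou's lemma this has probability at most $\alpha(r)$. Letting $r\to\infty$ shows that all points are matched, and \eqref{eq:alpha} follows. Finally apply an independent uniform orthogonal transformation.
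\qed

\section{Proof of Theorem \ref{T:1}}
The theorem reduces to the following two estimates.

\begin{proposition}\label{P:1}
Consider two colours and $d\ge3$. There is $K=K(d)$ such that for $\eps>0$, $r\ge r_0(d,\eps)$ and all $n,z$ with $B_{Kr}(z)\subset\Lambda_n$,
\begin{align*}
 \P\big(E_n(z,r)\big)\le e^{-(\omega_d-\eps)r^d}.
\end{align*}
\end{proposition}

\begin{proposition}\label{P:2}
Consider one colour and $d\ge2$. Then $\alpha(r)\le Cr^{-d}$, and every invariant altruistic matching satisfies \eqref{eq:tail}.
\end{proposition}

Indeed, in both cases Lemma \ref{L:stat} provides the matching. For two colours, $\alpha(r)\le e^{-(\omega_d-\eps)r^d}$ for large $r$. Since $\eta(B_1)$ has all moments, \eqref{eq:X}, \eqref{eq:alpha} and H\"older's inequality give $\P(X>r)\le C_\eps\alpha(r)^{1-\eps}$. This is the upper bound in \eqref{eq:tail}, and the lower bound was noted in the introduction.

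\subsection{Construction of a connected gap}
In this subsection and the next, $\eta$ and $\xi$ denote the red and blue points in $\Lambda:=\Lambda_n$. The interface between $\Gamma^+$ and $\Gamma^-$ may have many components. The next lemma isolates the one crossed by $e_0$.

\begin{lemma}\label{L:gap}
Let $e_0\in M_n$ have length at least $r$. There are nonempty closed sets $A,Z\subset\Lambda$ such that, with $G:=\Lambda\setminus(A\cup Z)$,
\begin{enumerate}[(i)]
 \item $\dist(A,Z)\ge r$;
 \item $\eta(A)>\xi(\Lambda\setminus Z)$ and $\xi(Z)>\eta(\Lambda\setminus A)$;
 \item $G$ is connected and its closure contains both endpoints of $e_0$;
 \item $G$ is a union of sets $B_{r/2}(w)\cap\Lambda$ with $w\in\Lambda$.
\end{enumerate}
\end{lemma}
{\sc Proof.}
Apply Lemma \ref{L:cut} to $M_n$, write $\ell(e):=\max\{|e|,r\}$, and define
\begin{align*}
 Z_0&:=\Lambda\setminus\bigcup_{e\in\Gamma^+}B_{\ell(e)}(x_e),&
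 A_0&:=\Lambda\setminus\Big((Z_0+B_r)\cup\bigcup_{e\in\Gamma^-}B_{\ell(e)}(y_e)\Big).
\end{align*}
These sets are closed and at distance at least $r$. By \eqref{eq:cut},
\begin{align}\label{eq:sides}
\begin{split}
 &x_e\in A_0\ \text{ and }\ [x_e,y_e)\cap Z_0=\emptyset\qquad\text{for }e\in\Gamma^+,\\
 &y_e\in Z_0\ \text{ and }\ (x_e,y_e]\cap A_0=\emptyset\qquad\text{for }e\in\Gamma^-.
\end{split}
\end{align}
So the open segment of $e_0$ lies in a component $G$ of $\Lambda\setminus(A_0\cup Z_0)$. This $G$ satisfies (iii).

For (iv), given $z\in G$ it suffices to find $w\in\Lambda$ with $|w-z|<r/2$ and $\dist(w,A_0\cup Z_0)\ge r/2$, because $B_{r/2}(w)\cap\Lambda$ is connected. Suppose that $\dist(z,Z_0)<r/2$. The point $z$ lies in a ball of radius at least $r$ which is centred in $\Lambda$ and misses $Z_0$. Moving less than $r/2$ towards its centre, we reach $w$ with $\dist(w,Z_0)=r/2$, and then $\dist(w,A_0)\ge r/2$. The case $\dist(z,A_0)<r/2$ is symmetric, and otherwise we take $w=z$.

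To define $A$ and $Z$, let
\begin{align*}
 u:=\frac{\dist(\cdot,Z_0)}{\dist(\cdot,Z_0)+\dist(\cdot,A_0)}.
\end{align*}
The function equal to $e^{2\pi iu}$ on $G$ and to $1$ on $\Lambda\setminus G$ is continuous. As $\Lambda$ is simply connected, it equals $e^{2\pi iv}$ for a continuous real $v$. As $G$ is connected, we can arrange $v=u$ on $\overline G$. Off $G$ the function $v$ is integer valued. Consider a segment which starts at $z\notin G$ and meets $G$, and let $z'$ be its first point in $\overline G$. Then $[z,z']$ misses $G$, so
\begin{align}\label{eq:first}
 z'\in A_0\cup Z_0\qquad\text{and}\qquad v(z)=u(z')\in\{0,1\}.
\end{align}
Thus $A:=\{v=1\}$ and $Z:=\{v=0\}$ partition $\Lambda\setminus G$. A segment from $A$ to $Z$ meets $G$, and by \eqref{eq:first} it meets both $A_0$ and $Z_0$. This proves (i).

If the segment of an edge $e$ misses $G$, it lies entirely in $A$ or in $Z$. If it meets $G$, then \eqref{eq:sides} and \eqref{eq:first} give $x_e\in A$ for $e\in\Gamma^+$ and $y_e\in Z$ for $e\in\Gamma^-$. So every edge has $x_e\in A$ or $y_e\in Z$, and $e_0$ has both. Hence $\eta(A)+\xi(Z)>n^d$, which is (ii).
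\qed

\subsection{The probability of a gap}
From $(1+t/N)^N\le e^t$ for $t\ge-N$ we get, for bounded measurable $f,g$,
\begin{align}\label{eq:laplace}
 \E\exp\Big(\int f\,d\eta+\int g\,d\xi\Big)\le\exp\int_\Lambda(e^f+e^g-2)\,dx.
\end{align}
Fix $z\in\Lambda$ and $r\le n$. Divide $\Lambda$ into closed cubes, called \emph{cells}, of side $s=n2^{-J}$, where $J$ is chosen such that their diameter lies in $(r/20,r/10]$. An \emph{animal of size $m$} is a union $W$ of $m$ cells with $\dist(z,W)\le r$ which is connected when cells at distance at most $r$ are declared adjacent. There are at most $C^m$ such animals. Call $W$ \emph{overloaded} if there is a union of cells $V$ such that every boundary face of $V$ in the interior of $\Lambda$ is a face of a cell of $W$, and
\begin{align*}
 \sigma(V)\ge\xi(W),\qquad\text{where }\sigma:=\eta-\xi.
\end{align*}

\begin{lemma}\label{L:peierls}
Let $d\ge3$ and $r\ge r_0(d)$. The probability that there is an overloaded animal of size $m$ is at most $\exp(-cr^dm^{1/4})$.
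\end{lemma}
{\sc Proof.}
By \eqref{eq:laplace}, outside an event of probability $C^me^{-ms^d/8}$ all animals of size $m$ have $\xi(W)\ge ms^d/2$. It remains to exclude $\sigma(V)\ge ms^d/2$.

For $0\le k\le J$ let $\mathcal D_k$ be the dyadic partition of $\Lambda$ into cubes of side $2^ks$, and let $f_k$ be the function obtained by averaging $1_V$ over these cubes. Then $f_0=1_V$ and $\int f_J\,d\sigma=0$. For $k<J$ let $a_Q\in[0,1]$ be the value of $|f_k-f_{k+1}|$ on $Q\in\mathcal D_k$. It vanishes unless the parent of $Q$ contains a cell of $W$, and we denote the family of such $Q$ by $\mathcal D_k(W)$. The set $V$ has at most $2dm$ interior boundary faces, so the $L^1$ Poincar\'e inequality on the cubes of $\mathcal D_{k+1}$ gives
\begin{align*}
 \sum_{Q\in\mathcal D_k}a_Q|Q|\le\int_\Lambda|1_V-f_{k+1}|\le C_12^kms^d.
\end{align*}
Fix $\delta\in(0,1)$ with $(C_1+1)\delta\sum_{k\ge0}2^{-k/4}<\frac12$, and put
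\begin{align*}
 \tau_k:=\delta2^{-5k/4}(2^ks)^d,\qquad
 Y_k:=\max_W\sum_{Q\in\mathcal D_k(W)}\big(|\sigma(Q)|-\tau_k\big)_+,
\end{align*}
the maximum being over animals of size $m$. Then
\begin{align*}
 \sigma(V)\le\sum_{k<J}\sum_{Q\in\mathcal D_k}a_Q|\sigma(Q)|\le\sum_{k<J}\big(C_1\delta2^{-k/4}ms^d+Y_k\big).
\end{align*}
It therefore suffices to bound the sum over $k$ of $\P(Y_k>\delta2^{-k/4}ms^d)$.

Let $\lambda_k:=\frac\delta42^{-5k/4}$ and $q_k:=\exp(-2\lambda_k^2(2^ks)^d)$. Since $d\ge3$, we have $q_k\le\exp(-cs^d2^{k/2})$, and in particular $2^{kd}q_k\le1$ for large $r$. Using \eqref{eq:laplace} and $e^\lambda+e^{-\lambda}-2\le2\lambda^2$ for $\lambda\le1$, we find for every $I\subset\mathcal D_k$ and every choice of signs that
\begin{align}\label{eq:signs}
 \E\prod_{Q\in I}e^{\lambda_k(\pm\sigma(Q)-\tau_k)}\le q_k^{\#I}.
\end{align}
We insert $e^{\lambda(|t|-\tau)_+}\le1+e^{\lambda(t-\tau)}+e^{\lambda(-t-\tau)}$ and expand the product to get
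\begin{align}\label{eq:mgf}
 \E\exp\Big(\lambda_k\sum_{Q\in I}(|\sigma(Q)|-\tau_k)_+\Big)\le(1+2q_k)^{\#I}.
\end{align}

Suppose first that $4^k\le m$. Traversing a spanning tree, we can visit all cells of an animal by a walk from $z$ with at most $2m$ steps of length at most $Cs$. Record every $4^k$-th position and round it to $z+4^ks\Z^d$. This produces one of at most $\exp(Cm4^{-k})$ sequences, and all cubes of $\mathcal D_k(W)$ lie within $C4^ks$ of its terms. So $\mathcal D_k(W)$ is contained in one of $\exp(Cm4^{-k})$ deterministic families, each with at most $Cm4^{-k}2^{kd}$ members. By \eqref{eq:mgf} and Markov's inequality, for large $r$,
\begin{align*}
 \P\big(Y_k>\delta2^{-k/4}ms^d\big)\le\exp\Big(Cm4^{-k}-\tfrac{\delta^2}4s^dm2^{-3k/2}\Big)\le\exp\big(-cs^dm2^{-3k/2}\big).
\end{align*}
Here $m2^{-3k/2}\ge m^{1/4}$.

If $4^k>m$, all families $\mathcal D_k(W)$ lie among the $C2^{kd}$ cubes within $C4^ks$ of $z$. By \eqref{eq:signs},
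\begin{align*}
 \P(Y_k>0)\le C2^{kd}q_k\le\exp(-cs^d2^{k/2}),
\end{align*}
and here $2^{k/2}>m^{1/4}$. In both ranges the exponents form a geometric progression, so the sum over $k$ is at most $\exp(-cs^dm^{1/4})$.
\qed
\medskip

{\sc Proof of Proposition \ref{P:1}.}
On $E_n(z,r)$ take $A,Z,G$ from Lemma \ref{L:gap}. Let $W$ be the union of the cells contained in $G$, and $V$ the union of the cells which meet $A$. By (iv), every point of $G$ is at distance less than $r/2$ from $W$. With (iii) this shows that $W$ is an animal when $r\ge2$. By (i), the cells of $V$ and their neighbours miss $Z$. So a neighbour which is not in $V$ belongs to $W$. Moreover (ii) gives
\begin{align*}
 \eta(V)\ge\eta(A)>\xi(\Lambda\setminus Z)\ge\xi(V)+\xi(W).
\end{align*}
Hence $W$ is overloaded. By Lemma \ref{L:peierls} there is $m_0=m_0(d)$ such that sizes larger than $m_0$ occur with total probability at most $e^{-\omega_dr^d}$.

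If the size is at most $m_0$, then $G\subset B_{K_0r}(z)$ with $K_0=2m_0+2$. Set $K:=K_0+2$. The connected set $\Lambda\setminus B_{K_0r}(z)$ lies in $A$ or in $Z$. By the symmetry of the colours we may treat only the second case, in which $A\subset B_{K_0r}(z)$ and $\eta(A)>\xi(A+B_r)$. Fix $\kappa\in(0,1)$ and a grid of cubes of diameter $\kappa r$. Let $S$ be the union of those which meet $A$, and $S':=S+B_{(1-\kappa)r}\subset A+B_r$. Then $\eta(S)>\xi(S')$, and there are at most $C_\kappa$ possible sets $S$. For each of them, \eqref{eq:laplace} yields
\begin{align*}
 \P\big(\eta(S)>\xi(S')\big)\le\inf_{\lambda\ge0}e^{|S|(e^\lambda-1)+|S'|(e^{-\lambda}-1)}=\exp\big(-(|S'|^{1/2}-|S|^{1/2})^2\big).
\end{align*}
Raising the Brunn--Minkowski inequality to the power $d/2\ge1$ gives $|S'|^{1/2}\ge|S|^{1/2}+|B_{(1-\kappa)r}|^{1/2}$. Altogether
\begin{align*}
 \P\big(E_n(z,r)\big)\le e^{-\omega_dr^d}+2C_\kappa e^{-\omega_d(1-\kappa)^dr^d},
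\end{align*}
and we choose $\kappa$ small.
\qed

\subsection{One colour}
Here tightness is elementary, because two long edges which start close to each other cannot point in similar directions.

\begin{lemma}\label{L:kiss}
In a monotone one-colour matching, a set of diameter at most $r/4$ contains at most $N_0=N_0(d)$ points whose edges have length at least $r$.
\end{lemma}
{\sc Proof.}
Let $x,x'$ be two such points, with partners $y=x+\ell u$ and $y'=x'+\ell'u'$, where $\ell\ge\ell'\ge r$ and $|u|=|u'|=1$. The two edges are distinct since $|x-x'|<r$. If $|u-u'|\le\frac12$, then $|y-y'|\le r/4+(\ell-\ell')+\ell'/2<\ell$. Pairing $x$ with $x'$ and $y$ with $y'$ then contradicts \eqref{eq:mon}. So the directions form a $\frac12$-separated subset of the sphere.
\qed
\medskip

{\sc Proof of Proposition \ref{P:2}.}
By Lemma \ref{L:kiss}, for $n\ge r$ at most $C(n/r)^d$ points have an edge of $M_n$ of length at least $r$. Hence $\alpha(r)\le Cr^{-d}$.

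Now let $\{x,y\}$ be an edge of length $\ell$ in an altruistic matching of the Poisson process. Fix $\eps\in(0,\frac1{10})$ and a grid of cubes of diameter $\eps\ell/4$ with a vertex at $x$. Call a cube heavy if it contains more than $N_0$ points, and light otherwise. A heavy cube contains an endpoint of an edge shorter than $\eps\ell$. Let $T$ consist of $x$, $y$ and the centres of the heavy cubes, and join elements of $T$ at distance at most $\ell':=(1-3\eps)\ell$. Then $x$ and $y$ lie in different clusters $T_x,T_y$. Otherwise the short edges along a path from $x$ to $y$, with loops erased, would form with $\{x,y\}$ a cycle violating \eqref{eq:mon}.

Put $K:=4^d+1$. We claim that the light cubes meeting $B_{K\ell}(x)$ have total volume at least $\omega_d(1-4\eps)^d\ell^d$. If one of the two clusters, say $T'$, lies in $B_{(K-1)\ell}(x)$, then
\begin{align*}
 \{\eps\ell/2<\dist(\cdot,T')<\ell'-\eps\ell/2\}
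\end{align*}
misses all heavy cubes and has the required volume by Brunn--Minkowski. Otherwise, for $1\le i<K$ the sphere $\partial B_{i\ell}(x)$ meets the closed $\ell'/2$-neighbourhoods of both clusters, which are disjoint. Being connected, it contains a point at distance exactly $\ell'/2$ from $T_x$, and hence at least $\ell'/2$ from $T$. The $4^d$ balls of radius $\ell/4$ around these points are disjoint and miss all heavy cubes. This proves the claim.

There are at most $C_\eps$ possible sets of light cubes meeting $B_{K\ell}(x)$, and such a set contains at most $C_\eps$ points. Summing over $y$ with the Mecke formula, for $r\ge1$,
\begin{align*}
 \P(X>r)\le C_\eps\int_{|y|>r}|y|^{C_\eps}e^{-\omega_d(1-4\eps)^d|y|^d}\,dy.
\end{align*}
As $\eps$ is arbitrary, \eqref{eq:tail} follows.
\qed

\section{Planar Matching}\label{S:4}
We turn to Theorem \ref{T:2}. From now on $\eta$ and $\xi$ are Poisson processes on $\R^2$. Randomness enters only through the following lemma.

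\begin{lemma}\label{L:cells}
Almost surely, for all large $\rho$ and with $D:=(\log\rho)^2$, there are disjoint sets $C_x\subset B_D(x)$ of area one, indexed by $x\in\eta\cap B_{4\rho}$, which cover $B_{3\rho}$. The same holds for $\xi$.
\end{lemma}
{\sc Proof.}
We use the Leighton--Shor bound \cite{LS} in the form of \cite[Thm.~1.1]{GS}. Given $N$ independent uniform points in the unit square, with probability $1-O(1/N)$ the square can be partitioned into $N$ sets of equal area, the $i$-th of which lies within $CN^{-1/2}(\log N)^{3/4}$ of the $i$-th point. By Borel--Cantelli, for all large $k$ the rescaled statement holds for the $N_k$ red points in $\Lambda_{2^k}$, and $|N_k-4^k|\le k2^k$. Dilating the partition by $2^{-k}N_k^{1/2}$ gives sets of area one within $Ck$ of their points. Take the least $k$ with $B_{4\rho}\subset\Lambda_{2^k}$.
\qed
\medskip

Fix a realization with this property. A \emph{plan} is a finitely supported function $\q:\eta\times\xi\to[0,1]$ whose marginals are at most one. It is \emph{full} in $B_\rho$ if they equal one at all points of $B_\rho$.

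A Lipschitz function $H$ on $B_1$ is an \emph{absolute minimizer} if $\|\nabla H\|_{L^\infty(V)}\le\|\nabla H'\|_{L^\infty(V)}$ for every open $V\Subset B_1$ and every $H'\in C(\overline V)\cap W^{1,\infty}(V)$ with $H'=H$ on $\partial V$. Absolute minimizers are infinity harmonic \cite{Jen}. By \cite{ES}, planar infinity harmonic functions satisfy $\|H\|_{C^{1,\beta}(B_{1/2})}\le C\|H\|_{L^\infty(B_1)}$ with universal $\beta,C>0$. Hence for every sufficiently small $\theta\in(0,\frac14]$, all absolute minimizers with $|\nabla H|\le1$ obey
\begin{align}\label{eq:ES}
 |\nabla H-\nabla H(0)|\le\tfrac1{50}\qquad\text{on }B_{2\theta}.
\end{align}
Fix such a $\theta$ with $\theta^{-\eps}\ge2$, and a smooth probability density $\chi$ supported in $B_\theta$. At the scale $\rho_k:=\theta^{-k}$ we measure the longest edge and the mean displacement of a plan in units of $2^k$:
\begin{align*}
 L_k&:=2^{-k}\max\{|x-y|:\q(x,y)>0,\ x\in B_{\rho_k}\text{ or }y\in B_{\rho_k}\},\\
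 m_k&:=2^{-k}\rho_k^{-2}\sum_{x,y}\q(x,y)\,\chi(x/\rho_k)\,(y-x).
\end{align*}

\begin{proposition}\label{P:3}
There is $k_0$ such that for $k>k_0$, every monotone plan which is full in $B_{\rho_k}$ and has $L_k\le1$ satisfies
\begin{align}\label{eq:step}
 |m_{k-1}-2m_k|\le\tfrac1{10}\qquad\text{and}\qquad L_{k-1}\le2|m_k|+\tfrac1{10}.
\end{align}
\end{proposition}

\subsection{Approximation by infinity harmonic functions}
{\sc Proof of Proposition \ref{P:3}.}
Suppose that plans $\q_k$ satisfy the assumptions and violate \eqref{eq:step} along a sequence $k\to\infty$. Shrink the plane by the factor $\rho_k$ and put $h:=2^k/\rho_k$ and $\delta:=(\log\rho_k)^2/\rho_k$. Then $h\to0$ and $\delta=o(h)$. The sets $C_x,C_y$ of Lemma \ref{L:cells} now have area $\rho_k^{-2}$ and lie within $\delta$ of their points.
\medskip

\emph{Step 1: the limiting flux.} Define
\begin{align*}
 \Pi_k(dz,dw):=\rho_k^2\sum\q_k(x,y)1_{C_x}(z)1_{C_y}(w)\,dz\,dw,
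\end{align*}
summing over pairs with an endpoint in $B_1$. Both marginals of $\Pi_k$ are at most Lebesgue measure and agree with it on $B_{1-\delta}$. Moreover $|w-z|\le h+2\delta$ holds $\Pi_k$-almost everywhere. Let $j_k$ be the vector field with
\begin{align*}
 \int\zeta\cdot j_k=\frac1h\int\zeta(z)\cdot(w-z)\,d\Pi_k
\end{align*}
for all bounded $\zeta$. Then $|j_k|\le1+o(1)$, so along a subsequence $j_k\to j$ weakly-$*$ in $L^\infty(B_1)$. For $\varphi\in C_c^\infty(B_1)$ and large $k$,
\begin{align*}
 0=\int\big(\varphi(w)-\varphi(z)\big)\,d\Pi_k=h\int\nabla\varphi\cdot j_k+O(h^2).
\end{align*}
Thus $j$ is divergence free, and $j=\nabla^\perp H$ for a function $H$ with $|\nabla H|\le1$.
\medskip

\emph{Step 2: the limit of a cut.} Assume that along a further subsequence there are pairs $e_k=(x_k,y_k)\in\supp\q_k$ with
\begin{align}\label{eq:edge}
 x_k\to z_0\in B_1\qquad\text{and}\qquad|e_k|/h\to\lambda>0.
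\end{align}
We claim that there is a set $E$ of locally finite perimeter in $B_1$ such that $z_0\in\supp|\nabla1_E|$ and
\begin{align}\label{eq:sat}
 \lambda\int\varphi\,d|\nabla1_E|\le\int_E\nabla\varphi\cdot j
\end{align}
for all Lipschitz $\varphi\ge0$ with compact support in $B_1$.

Apply Lemma \ref{L:cut} to $\supp\q_k$ and $e_k$. Let $S$ be the set of red endpoints of $\Gamma^+$ and
\begin{align*}
 A:=\{\dist(\cdot,S)\le\delta\},\qquad Z:=\{\dist(\cdot,S)\ge|e_k|-\delta\},\qquad G:=\R^2\setminus(A\cup Z).
\end{align*}
Then $x_k\in A$, $y_k\in Z$, and $\dist(A,Z)\ge t:=|e_k|-2\delta=(\lambda+o(1))h$. By \eqref{eq:cut}, every pair $(x,y)$ in the support has $x\in S$ or $\dist(y,S)\ge|e_k|$. Therefore
\begin{align}\label{eq:AZ}
 z\in A\quad\text{or}\quad w\in Z\qquad\text{for $\Pi_k$-almost every }(z,w).
\end{align}
For $0\le\varphi\in C_c^\infty(B_1)$ this implies
\begin{align*}
 \int_{A\cup G}\varphi\le\int1_A(z)\varphi(w)\,d\Pi_k=\int_A\varphi+h\int_A\nabla\varphi\cdot j_k+O(h^2).
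\end{align*}
The function $u_k:=(1-\dist(\cdot,A)/t)_+$ equals $1$ on $A$ and $0$ on $Z$, and $|\nabla u_k|\le1_G/t$ almost everywhere. Hence
\begin{align*}
 \frac th\int\varphi|\nabla u_k|\le\frac1h\int_G\varphi\le\int_A\nabla\varphi\cdot j_k+O(h).
\end{align*}
So $u_k$ is locally bounded in $BV(B_1)$ and the area of $G$ tends locally to zero. Along a subsequence $u_k$, $1_A$ and $1-1_Z$ converge in $L^1_{\mathrm{loc}}$ to the same limit $1_E$. Lower semicontinuity gives \eqref{eq:sat} for smooth $\varphi$, and mollification extends it to Lipschitz $\varphi$.

It remains to show that the cut does not disappear at $z_0$. For $0\le s\le(1-|z_0|)/2$ let $A_s:=\{z\in A:|z-x_k|\le s\}$, a nonempty compact set. The set $A_s+B_t$ misses $Z$, so by \eqref{eq:AZ} all the mass it receives comes from $A$. Since $t+h+2\delta\le2h$, it comes from $A_{s+2h}$. By Brunn--Minkowski,
\begin{align*}
 |A_{s+2h}|^{1/2}\ge|A_s+B_t|^{1/2}\ge|A_s|^{1/2}+\sqrt\pi\,t.
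\end{align*}
Iterating and letting $k\to\infty$ gives $|E\cap B_s(z_0)|\ge\pi\lambda^2s^2/4$. In the same way, the $t$-neighbourhood of $\{w\in Z:|w-y_k|\le s\}$ misses $A$ and so sends all its mass into $Z$. This gives the same bound for $|B_s(z_0)\setminus E|$. Hence $z_0\in\supp|\nabla1_E|$.
\medskip

\emph{Step 3: $H$ is an absolute minimizer.} Assume \eqref{eq:edge}. Let $V\subset B_1$ be open, $H'\in W^{1,\infty}(V)$, and let $\varphi\ge0$ be Lipschitz with compact support in $V$. We first show that
\begin{align}\label{eq:comp}
 \varphi(z_0)>0\ \text{ and }\ \nabla\varphi\cdot\nabla^\perp(H-H')=0\text{ a.e.}\quad\Longrightarrow\quad\lambda\le\|\nabla H'\|_{L^\infty(V)}.
\end{align}
Indeed, mollifying $H'$ and integrating by parts,
\begin{align*}
 \int_E\nabla\varphi\cdot j=\int_E\nabla\varphi\cdot\nabla^\perp H'\le\|\nabla H'\|_{L^\infty(V)}\int\varphi\,d|\nabla1_E|.
\end{align*}
The last integral is positive by Step 2, so \eqref{eq:comp} follows from \eqref{eq:sat}.

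Now let $V$ and $H'$ be as in the definition of an absolute minimizer, and $\lambda':=\|\nabla H'\|_{L^\infty(V)}$. For $\tau>0$ the function $\varphi=(|H-H'|-\tau)_+$ has compact support in $V$, and its gradient is parallel to $\nabla(H-H')$. By \eqref{eq:comp}, on each compact subset of $\{H\ne H'\}$ all pairs in $\supp\q_k$ have length at most $(\lambda'+o(1))h$. Hence $|\nabla H|=|j|\le\lambda'$ almost everywhere on $\{H\ne H'\}$. On $\{H=H'\}$ the two gradients agree almost everywhere. So $H$ is an absolute minimizer.
\medskip

\emph{Step 4: conclusion.} Since $\delta=o(h)$,
\begin{align*}
 m_k\to m:=\int\chi\,j\qquad\text{and}\qquad m_{k-1}\to2\int\theta^{-2}\chi(\cdot/\theta)\,j.
\end{align*}
By \eqref{eq:ES}, $\limsup|m_{k-1}-2m_k|\le\frac4{50}$. Applying \eqref{eq:comp} with $H'=H$ and $V=B_{2\theta}$ to the longest pair with an endpoint in $B_\theta$, we also get
\begin{align*}
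 \limsup L_{k-1}\le2\sup_{B_{2\theta}}|\nabla H|\le2|m|+\tfrac4{50}.
\end{align*}
So \eqref{eq:step} holds for large $k$ in our subsequence, a contradiction.
\qed

\subsection{Construction of the boundary condition}
By \eqref{eq:step}, the mean displacement is the only quantity which can grow as the scale decreases. We cancel it by shifting the blue window against the red one.
\medskip

{\sc Proof of Theorem \ref{T:2}.}
Let $n>k_0$ be large, take $D$ and the sets $C_x,C_y$ from Lemma \ref{L:cells} at scale $\rho_n$, and let $Q:=B_{2\rho_n}$. For $v\in\R^2$ with $|v|\le2^{n-1}$ define red and blue weights
\begin{align*}
 a(x):=|C_x\cap Q|,\qquad b^v(y):=|C_y\cap(Q+v)|.
\end{align*}
Both have total mass $|Q|$ and equal one in $B_{\rho_n}$. Let $\q^v$ be their monotone coupling. By Lemma \ref{L:opt} it is continuous in $v$, and hence so are its mean displacements $m_k(v)$.

The function $(x,y)\mapsto|Q\cap C_x\cap(C_y-v)|$ is another coupling of $a$ and $b^v$, and $|y-x-v|\le2D$ on its support. So all pairs in $\supp\q^v$ have length at most $|v|+2D$, and $L_n(v)\le1$. The average of $y-x$ depends only on the marginals and is therefore within $2D$ of $v$. Consequently
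\begin{align*}
 \frac1{|Q|}\sum_{x,y}\q^v(x,y)|y-x-v|^2\le(|v|+2D)^2-|v|^2+4D|v|=o(4^n).
\end{align*}
Lemma \ref{L:cells} also gives $\rho_n^{-2}\sum_{x\in\eta}\chi(x/\rho_n)\to1$. By Cauchy--Schwarz, for large $n$ and all $v$,
\begin{align}\label{eq:top}
 |m_n(v)-2^{-n}v|\le\tfrac14.
\end{align}

Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\frac15]$ and to $1$ on $[\frac14,\infty)$. Define continuous functions of $v$ by
\begin{align*}
 F_{k_0}:=m_{k_0},\qquad F_k:=\psi(|m_k|)\,m_k+\big(1-\psi(|m_k|)\big)F_{k-1}\qquad\text{for }k_0<k\le n.
\end{align*}
On the circle $|v|=2^{n-1}$, \eqref{eq:top} yields $F_n=m_n$ and $F_n(v)\cdot v>0$. By Brouwer's theorem $F_n$ has a zero, which we fix as our $v$.

We show by downward induction that $F_k=0$ and $L_k\le1$ for $k_0\le k\le n$. This holds for $k=n$. Assume it for some $k>k_0$, so that \eqref{eq:step} applies. If $|m_k|\ge\frac15$, then $|m_{k-1}|\ge\frac3{10}$ and $m_{k-1}\cdot m_k>0$. In that case $F_{k-1}=m_{k-1}$ and $F_k\cdot m_k>0$, which contradicts $F_k=0$. Hence $|m_k|<\frac15$. It follows that $F_{k-1}=F_k=0$ and $L_{k-1}\le\frac12$, which completes the induction.

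For every large $n$ we have thus found a monotone plan which is full in $B_{\rho_n}$ and in which, for $k_0\le k\le n$, the points of $B_{\rho_k}$ are coupled only to points within distance $2^k$. A subsequence of these plans converges on every red--blue pair to a limit $\q$. Each point has a finite set of possible partners that does not depend on $n$, so all marginals of $\q$ equal one. The support of $\q$ is monotone, because each of its finite subsets lies in the support of one of the plans.

The support is a locally finite bipartite graph, and the marginal constraints give Hall's condition on both sides. By the marriage theorem for locally finite graphs and the Schr\"oder--Bernstein argument, it contains a perfect matching $M$. This matching is monotone and hence altruistic. Finally, if $k\ge k_0$ is minimal with $|x|<\rho_k$, then $\theta^{-\eps}\ge2$ gives
\begin{align*}
 |x-M(x)|\le2^k\le\max\{2^{k_0},2|x|^\eps\}.
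\end{align*}
\qed

\section*{AI Usage}
The arguments and the text of this note were produced by an AI system.

\end{document}
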